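\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\f}{\mathfrak f}
\newcommand{\gr}{\mathfrak{gr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

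\begin{document}

\title[A canonical stratification of the Helffer--Nourrigat cone]{A canonical stratification of the Helffer--Nourrigat cone and the vanishing of Dixmier--Douady classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cren decomposed the Helffer--Nourrigat cone of a finitely generated singular Lie filtration into locally compact Hausdorff strata, which depend on a choice of generators and of a Jordan--H\"older basis. We give a stratification that involves no choice and exists for every singular Lie filtration. In dimension $n$ and depth $N$ it has at most $1+(n^2-1)\log_2N$ strata, and this order of growth in $N$ is optimal for each $n\geq2$. It yields solving series for the algebras of principal symbols and of pseudodifferential operators of order $0$. To trivialize their subquotients, we prove that every continuous-trace subquotient of the $C^*$-algebra of a connected nilpotent Lie group has zero Dixmier--Douady class. This is the nilpotent case of a conjecture going back to Raeburn and Rosenberg.
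\end{abstract}

\maketitle

\section{Introduction}

Consider vector fields on a manifold $M$ whose iterated brackets span every tangent space. H\"ormander showed that the sum of their squares is hypoelliptic \cite{Hor}. For a general polynomial in these fields, maximal hypoellipticity is decided by a criterion conjectured by Helffer and Nourrigat \cite{HN} and proved by Androulidakis, Mohsen and Yuncken \cite{AMY}. The natural setting is a \emph{singular Lie filtration of depth $N$}, that is, a sequence of locally finitely generated modules of vector fields
\[
0=\F^0\subset\F^1\subset\dots\subset\F^N=\mathfrak X(M),\qquad [\F^i,\F^j]\subset\F^{i+j}.
\]
It attaches to each $x\in M$ a graded nilpotent Lie algebra $\gr_x$, whose group is called the osculating group. Principal symbols are evaluated on a closed set $\HN(\F)$ of irreducible representations of these groups, the Helffer--Nourrigat cone. The trivial representations form a copy of $M$, with complement $\HN_0(\F)$, and $\R_+^*$ acts on the cone by dilations.

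This space is usually not Hausdorff. When $\F$ is globally finitely generated, Cren \cite[Theorem 1.1]{Cren} filtered it by finitely many open sets whose successive differences are locally compact Hausdorff, and remain so after removing $M$ and dividing by the dilations. He embeds the cone in the dual of a universal nilpotent group and uses the stratification of that dual due to Puk\'anszky and Pedersen \cite{Puk,Ped}. The resulting strata depend on choices, already for complex contact manifolds \cite[Examples 4.3 and 6.2]{Cren}. Their number is controlled only through the size of the universal group, hence through the number of generators. For the model filiform group of step $N$, both the Pedersen and the Puk\'anszky stratifications have $N$ strata, see \cite[Example 4.5]{Cren} and \cite[Section 4]{BB17}.

We group the coadjoint orbits in another way, by their dimension and by the order of magnitude of an algebraic degree. This gives the following theorem.

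\begin{thm}[canonical stratification]\label{thm:A}
Let $\F$ be a singular Lie filtration of depth $N$ on a manifold $M$ of dimension $n\geq1$, not necessarily finitely generated. There is a filtration by open sets
\[
\varnothing=U_0\subset U_1\subset\dots\subset U_r=\HN(\F)
\]
whose strata $\Omega_j=U_j\setminus U_{j-1}$ have the following properties.
\begin{enumerate}
\item They are locally compact Hausdorff and invariant under dilations, and $\Omega_r$ is the set of characters in $\HN(\F)$. The action of $\R_+^*$ on $\Omega_j\setminus M$ is free and proper, so the quotient is locally compact Hausdorff.
\item They are the level sets of an invariant that depends only on the graded group and the representation. In particular, they are compatible with restriction to open subsets of $M$ and with all isomorphisms of filtered manifolds.
\item Their number satisfies $r\leq 1+(n^2-1)\log_2N$.
\end{enumerate}
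Moreover, for all $n,N\geq2$ there is a finitely generated filtration of depth $N$ on $\R^n$ for which every filtration of $\HN(\F)$, or of $\HN_0(\F)/\R_+^*$, by open sets with Hausdorff differences has at least $1+(n-1)\lfloor\log_2(N-1)\rfloor$ strata.
\end{thm}

The logarithm has a simple source. If a sequence of orbits converges to two orbits of its own dimension, or twice to the same one, its degree is at least the sum of the two limit degrees. This cannot happen when all degrees lie in an interval $[2^e,2^{e+1})$. The theorem determines the optimal order of growth in $N$ in each dimension. We do not determine the optimal dependence on $n$.

Let $C^*(\T\F)$ be the $C^*$-algebra of \cite{AMY} with spectrum $\HN(\F)$. Over a Pedersen stratum its subquotient is a trivial field, because the representations can be parameterized explicitly \cite{LR,BBL}. Our strata come with no such parameterization, so a Dixmier--Douady obstruction could appear. The same issue is left open for Puk\'anszky's coarse strata in \cite[after Corollary 3.10]{Cren}. We show that the obstruction always vanishes.

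\begin{thm}\label{thm:B}
Let $A$ be the $C^*$-algebra of a connected nilpotent Lie group, or the algebra $C^*(\T\F)$ of a singular Lie filtration. Every continuous-trace subquotient of $A$ has zero Dixmier--Douady class.
\end{thm}

For groups, this is the nilpotent case of a conjecture going back to Raeburn and Rosenberg \cite{RR}, see \cite{LR,BBL}. Lipsman and Rosenberg proved it in step two \cite[Theorem 3.4]{LR}. Belti\c t\u a, Belti\c t\u a and Ludwig treated some families of higher step \cite{BBL}, and Belti\c t\u a and Belti\c t\u a treated the groups with an abelian subgroup of codimension one \cite[Theorem 4.1]{BB25}. Goffeng and Kuzmin proved the vanishing for the ideal of flat orbits of a regular Carnot manifold, in one of their proofs by deformation \cite{GK}. The conjecture has also been stated for exponential groups, which we do not consider.

The two theorems apply to the $C^*$-algebra $\Psi_\F(M)$ of operators of order $0$ and to its algebra of principal symbols $\Sigma_\F(M)$.

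\begin{cor}\label{cor:C}
Let $J_j\subset C^*(\T\F)$ and $\Sigma_j\subset\Sigma_\F(M)$ be the ideals defined by $U_j$. Then
\[
J_j/J_{j-1}\cong C_0(\Omega_j,\K_j),\qquad
\Sigma_j/\Sigma_{j-1}\cong C_0\bigl((\Omega_j\setminus M)/\R_+^*,\K_j\bigr),
\]
where $\K_j=\K(\ell^2)$ for $j<r$ and $\K_r=\C$. Consequently $\Psi_\F(M)$ has a solving series with at most $2+(n^2-1)\log_2N$ subquotients.
\end{cor}

Section~\ref{sec:cone} sets up local models for the cone. Section~\ref{sec:group} introduces the degree for a single group, and Section~\ref{sec:strat} uses it to stratify the cone. Section~\ref{sec:ex} contains examples, including the lower bound. Theorem~\ref{thm:B} is proved in Section~\ref{sec:DD} and Corollary~\ref{cor:C} in Section~\ref{sec:pdo}.

\subsection*{Conventions and notations}
Manifolds are second countable. Lie algebras $\g,\h,\dots$ are real and nilpotent, and $G,H,\dots$ are their simply connected groups. We write $g\xi$ for the coadjoint action, $\g(\xi)$ for the stabilizer algebra, $2k(\xi)$ for the dimension of the orbit, and $\pi_\xi$ for the associated irreducible representation.

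We use freely the following facts \cite{Kir,Brown,CG}. Stabilizers are connected, also in the complexified group. Orbits are real algebraic sets diffeomorphic to $\R^{2k(\xi)}$. The algebra $C^*(G)$ is liminal, and $\xi\mapsto\pi_\xi$ induces a homeomorphism $\g^*/G\cong\widehat G$. As the quotient map is open, a convergent sequence of orbits lifts to a sequence converging to any given point of the limit orbit.

Fix a Euclidean norm on $\g$. For a subalgebra $\h$ of codimension $k$ there is an orthonormal basis $E_1,\dots,E_m$ such that $E_j,\dots,E_m$ span a subalgebra for each $j$, equal to $\h$ for $j=k+1$. We call it a \emph{Malcev basis for $\h$} and put $\gamma(u)=\exp(u_1E_1)\cdots\exp(u_kE_k)$. The map $(u,Y)\mapsto\gamma(u)\exp Y$ is a measure-preserving polynomial diffeomorphism $\R^k\times\h\to G$ with polynomial inverse \cite[Section 1.2]{CG}.

The implicit function theorem is used in the following form. If $\varphi_i\to\varphi$ locally in $C^1$, if $\varphi$ is a submersion at $z$ and if $y_i\to\varphi(z)$, then $y_i=\varphi_i(z_i)$ for large $i$, with $z_i\to z$.

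\section{The Helffer--Nourrigat cone}\label{sec:cone}

\subsection{Local models}\label{sec:models}
We recall the constructions of \cite[Section 1]{AMY} and \cite[Sections 2 and 5]{Cren} in a form that needs no global finiteness. Let $I_x$ be the ideal of functions vanishing at $x$, so that $\gr_x=\bigoplus_j\F^j/(\F^{j-1}+I_x\F^j)$. By a partition of unity, choose a locally finite family of compactly supported vector fields $X_\alpha\in\F^{\nu_\alpha}$, $1\leq\nu_\alpha\leq N$, such that those with $\nu_\alpha\leq j$ locally generate $\F^j$. Their classes $Y_\alpha(x)$ in degree $\nu_\alpha$ span $\gr_x$ \emph{linearly}. There are smooth functions with
\begin{equation}\label{eq:structure}
[X_\alpha,X_\beta]=\sum_{\nu_\gamma\leq\nu_\alpha+\nu_\beta}c_{\alpha\beta}^\gamma X_\gamma,\qquad
[Y_\alpha(x),Y_\beta(x)]=\sum_{\nu_\gamma=\nu_\alpha+\nu_\beta}c_{\alpha\beta}^\gamma(x)Y_\gamma(x).
\end{equation}

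Let $V\subset M$ be open and relatively compact, and let $I$ be a finite set containing every $\alpha$ for which $\supp X_\alpha$ meets $V$. The coordinates $\xi(Y_\alpha(x))$ identify $\bigsqcup_{x\in V}\gr_x^*$ with a closed subset of $V\times\R^I$. The closed subset $\T^*\F$ consists of the limits of sequences
\begin{equation}\label{eq:cone}
\bigl(x_i,(t_i^{\nu_\alpha}\langle\theta_i,X_\alpha(x_i)\rangle)_{\alpha\in I}\bigr),\qquad \theta_i\in T^*_{x_i}M,\quad t_i\to0^+ .
\end{equation}
It is invariant under the dilations and the coadjoint actions, and $\HN(\F)$ is its space of coadjoint orbits.

Let $\f$ be the free nilpotent Lie algebra of step $\max(N,2)$ on generators $e_\alpha$, $\alpha\in I$, and let $F$ be its group. The homomorphism $\beta_x\colon\f\to\gr_x$, $e_\alpha\mapsto Y_\alpha(x)$, is onto, and it is graded if $e_\alpha$ is given weight $\nu_\alpha$. By \eqref{eq:structure},
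\begin{equation}\label{eq:L}
\xi\circ\beta_x=L(x)\xi\qquad(\xi\in\gr_x^*\subset\R^I)
\end{equation}
for linear maps $L(x)\colon\R^I\to\f^*$ that depend continuously on $x$. Thus $(x,\xi)\mapsto(x,\xi\circ\beta_x)$ embeds $\T^*\F|_V$ as a closed $F$-invariant subset of $V\times\f^*$, and it sends orbits onto orbits. The algebra $C^*(\T\F)|_V$ is the corresponding quotient of $C_0(V)\otimes C^*(F)$. If $I$ is enlarged, the two models are related by the surjection that kills the new generators.

\subsection{Dimension of the orbits}
The dimension of $\gr_x$ cannot be bounded in terms of $n$ and $N$, but the dimension of the orbits in the cone can. The limiting subalgebras in the next proof are those of Mohsen's blow-up \cite{Moh}.

\begin{lem}\label{lem:dim}
If $\xi\in\T^*_x\F$, then $k(\xi)\leq n-1$.
\end{lem}

\begin{proof}
Write $(x,\xi)$ as the limit of \eqref{eq:cone}. Let $\h_i\subset\R^I$ be the kernel of the surjection $e_\alpha\mapsto t_i^{\nu_\alpha}X_\alpha(x_i)$ onto $T_{x_i}M$. The bracket of two vector fields vanishing at $x_i$ vanishes there, so $\h_i$ is stable under the bilinear map
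\[
(e_\alpha,e_\beta)\mapsto\sum_\gamma t_i^{\nu_\alpha+\nu_\beta-\nu_\gamma}c_{\alpha\beta}^\gamma(x_i)e_\gamma .
\]
Along a subsequence, $\h_i$ converges in the Grassmannian. By \eqref{eq:structure}, the image $\h$ of the limit in $\gr_x$ is a subalgebra. It has codimension at most $n$, and $\xi|_\h=0$. If $\h=\gr_x$, then $\xi=0$. Otherwise nilpotency gives $Z\notin\h$ with $[Z,\h]\subset\h$. Then $\h+\R Z$ has codimension at most $n-1$ and is isotropic for the form $\xi([\cdot,\cdot])$, whose rank is $2k(\xi)$.
\end{proof}

\section{Degree stratification of a group}\label{sec:group}

Let $\g=\g_1\oplus\dots\oplus\g_N$ be a graded Lie algebra. For $\lambda\in\C^*$, let $\delta_\lambda$ act on $\g_\C^*$ by multiplying the component of weight $j$ by $\lambda^j$. Then $\delta_\lambda(g\xi)=g'\delta_\lambda\xi$, where $g'$ is a dilate of $g$. For $\xi\in\g^*$, the complex orbit $\OO_\xi=G_\C\xi$ has complex dimension $2k(\xi)$.

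\begin{mydef}
Suppose $k=k(\xi)\geq1$. For a complex affine map $\ell\colon\g_\C^*\to\C^{2k+1}$, consider
\[
\ell_\xi\colon\C^*\times\OO_\xi\to\C^{2k+1},\qquad(\lambda,\eta)\mapsto\ell(\delta_\lambda\eta).
\]
A zero of $\ell_\xi$ is \emph{simple} if the differential is invertible there. The \emph{degree} $\deg\xi$ is the supremum over $\ell$ of the number of simple zeros.
\end{mydef}

The variable $\lambda$ is included in order to control the dilation action.

\begin{lem}\label{lem:deg}
Suppose $k=k(\xi)\geq1$.
\begin{enumerate}
\item The degree is invariant under the coadjoint action, under $\delta_\lambda$ for $\lambda>0$, and under pullback by surjective graded homomorphisms.
\item We have $2\leq\deg\xi\leq N^{2k+1}$.
\item The supremum is attained on a dense open set of maps $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two invariances are clear. The transpose of a graded surjection is a linear injection that commutes with dilations and sends complex orbits onto complex orbits. This gives the third.

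Parameterize $\OO_\xi$ by $u\mapsto\gamma(u)\xi$, $u\in\C^{2k}$, using a Malcev basis for $\g(\xi)$. Each bracket raises the weight by at least one, so the component of weight $j$ of $\gamma(u)\xi$ has degree at most $N-j$ in $u$. The components of $\ell_\xi$ therefore have degree at most $N$ in $(\lambda,u)$. B\'ezout's theorem gives the upper bound.

For each integer $d$, the set of $\ell$ with at least $d$ simple zeros is open in the usual topology by the implicit function theorem, and constructible by Chevalley's theorem. It is therefore dense if it is not empty. This proves (3).

Let $j$ be the largest weight on which $\xi$ is nonzero. Then $j\geq2$, since $k\geq1$. Choose $Z\in\g_j$ with $\xi(Z)=1$, so that $\eta(Z)=1$ for all $\eta\in\OO_\xi$. By the density argument just used, some affine map $\ell'\colon\g_\C^*\to\C^{2k}$ has a simple zero on $\delta_\omega\OO_\xi$ for every $j$-th root of unity $\omega$. For $\ell(\eta)=(\eta(Z)-1,\ell'(\eta))$, the first component of $\ell_\xi$ is $\lambda^j-1$. Hence $\ell_\xi$ has at least $j$ simple zeros.
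\end{proof}

The next result is a form of the classical principle that degree cannot increase under specialization.

\begin{prop}\label{prop:count}
Let $\xi_i\to\xi$ in $\g^*$, with $k(\xi_i)=k(\xi)=k\geq1$.
\begin{enumerate}
\item For large $i$, $\deg\xi_i\geq\deg\xi$.
\item Let $\lambda_i>0$, and let $\eta_i\in\delta_{\lambda_i}(G\xi_i)$ converge to $\eta$. Suppose that $k(\eta)=k$ and $\deg\xi_i<\deg\xi+\deg\eta$ for all $i$. Then, along a subsequence, $\lambda_i$ converges in $\R_+^*$ and $\eta_i=\delta_{\lambda_i}(g_i\xi_i)$ with $g_i$ bounded in $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\ell$ attaining $\deg\xi$, and a complement $E$ of $\g(\xi)$. Let $(\mu,a\xi)$ be a simple zero of $\ell_\xi$, where $a\in G_\C$. The maps
\[
\C^*\times E_\C\ni(\lambda,v)\mapsto\ell\bigl(\delta_\lambda(a\exp(v)\xi_i)\bigr)
\]
converge to a map with a simple zero at $(\mu,0)$, so they have simple zeros tending to $(\mu,0)$. Since $\dim\OO_{\xi_i}=\dim E_\C$, we obtain simple zeros $(\mu_i,a_i\xi_i)$ of $\ell_{\xi_i}$ with $(\mu_i,a_i)\to(\mu,a)$. Distinct zeros of $\ell_\xi$ give distinct zeros for large $i$. This proves (1).

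For (2), choose $\ell$ attaining both $\deg\xi$ and $\deg\eta$. The same construction gives $\deg\eta$ simple zeros $(\mu_i',b_i\eta_i)$ of $\ell_{\eta_i}$, with $(\mu'_i,b_i)$ convergent in $\C^*\times G_\C$. They give $\deg\eta$ distinct simple zeros $(\mu_i'\lambda_i,\delta_{\lambda_i}^{-1}(b_i\eta_i))$ of $\ell_{\xi_i}$. By the hypothesis on degrees, our two lists of zeros meet. Along a subsequence we thus have
\[
\mu_i=\mu_i'\lambda_i,\qquad a_i\xi_i=\delta_{\lambda_i}^{-1}(b_i\eta_i).
\]
So $\lambda_i$ has a nonzero limit, and $\delta_{\lambda_i}^{-1}\eta_i=c_i\xi_i$ with $c_i$ bounded in $G_\C$.

It remains to make $c_i$ real. Since $\xi_i$ and $c_i\xi_i$ are real, $c_i^{-1}\bar c_i=\exp Y_i$ with $Y_i\in\g(\xi_i)_\C$. Conjugating this equality gives $\bar Y_i=-Y_i$. The bounded sequence $g_i=c_i\exp(Y_i/2)$ then satisfies $\bar g_i=g_i$ and $g_i\xi_i=c_i\xi_i$.
\end{proof}

\begin{mydef}
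The \emph{type} of $\xi$, or of $\pi_\xi$, is $\tau(\xi)=(k(\xi),\lfloor\log_2\deg\xi\rfloor)$ if $k(\xi)\geq1$, and $(0,0)$ otherwise. Types are ordered lexicographically. The level sets of $\tau$ form the \emph{degree stratification} of $\widehat G$.
\end{mydef}

The function $k$ is lower semicontinuous. By Proposition~\ref{prop:count}(1), so is $\tau$.

\section{Degree stratification of the Helffer--Nourrigat cone}\label{sec:strat}

The strata will satisfy a condition stronger than the Hausdorff property. It does not involve a grading.

\begin{mydef}\label{def:proper}
Let $T$ be a second countable locally compact Hausdorff space. A locally closed $G$-invariant set $\Lambda\subset T\times\g^*$ is \emph{proper} if
\begin{enumerate}
\item[(i)] the function $k$ is locally constant on $\Lambda$;
\item[(ii)] whenever $(t_i,\xi_i)$ and $(t_i,\eta_i)$ converge in $\Lambda$ and $\eta_i\in G\xi_i$, there is a subsequence along which $\eta_i=g_i\xi_i$ with $g_i$ bounded.
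\end{enumerate}
A subset of $\T^*\F$ is proper if it is so in every local model $V\times\f^*$.
\end{mydef}

If $\Lambda$ is proper, limits of sequences in $\Lambda/G$ are unique. As $\Lambda/G$ is second countable and is an open image of a locally compact space, it is locally compact Hausdorff. The following statement contains parts (1)--(3) of Theorem~\ref{thm:A}.

\begin{thm}\label{thm:strat}
The type takes $r\leq1+(n^2-1)\log_2N$ values $\tau_1>\dots>\tau_r=(0,0)$ on $\T^*\F$. The sets $U_j=\{\tau\geq\tau_j\}$ are open in $\HN(\F)$ and invariant under dilations. The sets $\Lambda_j=\{\tau=\tau_j\}\subset\T^*\F$ are proper. If $\Omega_j$ is the orbit space of $\Lambda_j$, then $\R_+^*$ acts freely and properly on $\Omega_j\setminus M$.
\end{thm}

\begin{proof}
Compute the type in $\gr_x$. By Lemmas~\ref{lem:dim} and~\ref{lem:deg}, a type $(k,e)\neq(0,0)$ satisfies $1\leq k\leq n-1$ and $1\leq e\leq(2k+1)\log_2N$. The bound follows from $\sum_{k=1}^{n-1}(2k+1)=n^2-1$.

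The other assertions are local in $M$. By Lemma~\ref{lem:deg}(1), the type can also be computed in $\f^*$, graded by the weights $\nu_\alpha$. It is therefore lower semicontinuous and dilation invariant. So $U_j$ is open and invariant, and $\Lambda_j$ is locally closed.

In $\Lambda_r$ the orbits are points, and the dilations act freely and properly on $V\times(\f^*\setminus\{0\})$. Now let $\tau_j=(k,e)$ with $k\geq1$. Suppose $(x_i,\xi_i)\to(x,\xi)$ and $(x_i,\eta_i)\to(x,\eta)$ in $\Lambda_j$, with $\eta_i\in\delta_{\lambda_i}(F\xi_i)$. Then
\[
\deg\xi_i<2^{e+1}\leq\deg\xi+\deg\eta,
\]
so Proposition~\ref{prop:count}(2) applies. For $\lambda_i=1$ it shows that $\Lambda_j$ is proper. For general $\lambda_i$ it shows that the action on $\Omega_j$ is proper. The stabilizers are then compact subgroups of $\R_+^*$, hence trivial.
\end{proof}

\section{Examples of degree stratification}\label{sec:ex}

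\begin{ex}[bundles of groups]
If $\F$ is equiregular and the $\gr_x$ form a locally trivial bundle of graded Lie algebras, every stratum is a locally trivial bundle over $M$. Indeed, the transition maps preserve the type.
\end{ex}

\begin{ex}[depth two]
If $N=2$, then $\OO_\xi=\xi+W$ for a subspace $W$ of weight one. After the substitution $w'=\lambda w$, $w\in W$, the equations $\ell_\xi=0$ are affine in $(w',\lambda,\lambda^2)$. Eliminating $w'$ leaves one quadratic equation, so the degree is $2$. The strata are the level sets of $k$, and $r\leq n$. For a complex contact manifold we get two strata, the flat orbits and the characters.
\end{ex}

\begin{ex}[model filiform Lie algebra]
Let $L_m$ have basis $X,Z_0,\dots,Z_m$, with nonzero brackets $[X,Z_l]=Z_{l+1}$ for $l<m$. Here $k\leq1$, so there are at most $1+3\log_2(m+1)$ degree strata, against $m+1$ Pedersen strata.
\end{ex}

The lower bound rests on the last example. As in \cite{ALS}, where limit sets for these groups are studied in detail, identify $\xi\in L_m^*$ with the pair $(b,P)$, where $b=\xi(X)$ and $P(u)=\sum_l\xi(Z_l)u^l/l!$. If $P$ is constant, the orbit is a point. Otherwise it consists of all $(b',P(\cdot+c))$ with $b',c\in\R$. Let $C_e\subset\widehat{L_m}$ be the set of orbits for which $P$ has degree at most $e$. It has no isolated point.

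\begin{lem}\label{lem:hermite}
If $2e+1\leq m$, any two points of $C_e$ are limits of a common sequence in $C_{2e+1}$.
\end{lem}

\begin{proof}
Let $P,Q$ be the two polynomials. For $c\geq1$, let $R_c$ be the polynomial of degree at most $2e+1$ that has the $e$-jet of $P$ at $0$ and the $e$-jet of $Q(\cdot-c)$ at $c$. The polynomials $c^{-e}R_c(cu)$ have bounded $e$-jets at $0$ and $1$, hence bounded coefficients. For $l>e$, the $l$-th derivatives of $R_c$ at $0$ and $c$ are therefore $O(c^{e-l})$. Thus $R_c\to P$ and $R_c(\cdot+c)\to Q$ as $c\to\infty$. If $R_c$ is constant, add $c^{-2}u$ to it. The coordinate $b$ is then free along the orbit.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:A}]
Put $m=N-2$ and use coordinates $(u_1,\dots,u_{n-1},y)$ on $\R^n$. Choose a sequence $P^i=(P^i_1,\dots,P^i_{n-1})$ of tuples of real polynomials of degree at most $m$ that accumulates at every such tuple. Choose $\chi_i\in C_c^\infty(\R)$ with disjoint supports and equal to $1$ near points $y_i\to0$. If $t_i>0$ tends to $0$ fast enough, the series
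\[
a_j(u,y)=\sum_i\chi_i(y)\,t_i^{N-1}P^i_j(u_j/t_i)
\]
converges in $C^\infty(\R^n)$. Let $\F$ be the filtration generated by the fields $\partial_{u_j}$ and $a_j\partial_y$ in weight $1$, and by $\partial_y$ in weight $N$.

Near $y=y_i$, these fields satisfy the relations of $L_m^{n-1}\times\R$. Multiply each iterated bracket of weight $\nu$ by $t_i^\nu$, and pair it at $(0,y_i)$ with the covector $t_i^{-1}\sum_jb_j\,du_j+t_i^{-N}dy$. The result is the functional $((b_j,P_j^i)_j,1)$ on $L_m^{n-1}\times\R$. The limits of such functionals belong to the cone \cite[Definition 2.9 and Proposition 2.11]{Cren}. Hence the fiber of $\HN_0(\F)$ at the origin contains $(\widehat{L_m})^{n-1}\times\{1\}$. This set also maps continuously and injectively to $\HN_0(\F)/\R_+^*$. In both cases, a filtration with $r$ Hausdorff strata pulls back to such a filtration $(U_j)$ of $(\widehat{L_m})^{n-1}$.

Let $q=(n-1)\lfloor\log_2(N-1)\rfloor$. Start from $D_0=C_0^{n-1}$, and repeatedly replace one factor $C_e$ by $C_{2e+1}$, keeping all indices at most $m$. This gives a chain $D_0\subset\dots\subset D_q$. If an open set $U$ meets $D_{l-1}$, it contains two points of $D_{l-1}$ that differ only in the factor enlarged at step $l$. By Lemma~\ref{lem:hermite}, $U\cap D_l$ is then not Hausdorff. It follows by induction that $U_j\cap D_{q-j}=\varnothing$ for $j\leq\min(q,r)$. Since $U_r$ is the whole space, $r\geq q+1$.
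\end{proof}

\section{Continuous-trace subquotients}\label{sec:DD}

No grading is assumed in this section. We use the following facts from \cite[Chapter 10]{Dix} and \cite{RW}. A liminal algebra has continuous trace if and only if its spectrum $X$ is Hausdorff and it satisfies Fell's condition: near each point, some element takes rank-one projections as values. It then has a class $\DD\in\check H^3(X;\Z)$, which is natural under pullback and vanishes if there is a global continuous field of rank-one projections. If the algebra is separable, its irreducible representations are infinite dimensional, $X$ is locally finite dimensional and $\DD=0$, then it is isomorphic to $C_0(X,\K(\ell^2))$.

\subsection{Limits of induced representations}
If $\h$ is a subalgebra with $\xi([\h,\h])=0$, let $\rho(\xi,\h)$ be the representation induced from the character $e^{\ii\xi}$ of $H$. It acts on sections over $G/H$. Right translation by $g$ identifies it with $\rho(g\xi,\Ad_g\h)$, and sections supported in $CgH$ with sections supported in $C(gHg^{-1})$. We need two known results.
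\begin{enumerate}
\item[(K1)] \cite{Kir,CG} The representation $\rho(\xi,\h)$ is irreducible if and only if $\h$ has codimension $k(\xi)$. Such subalgebras exist and are called polarizations. They satisfy $\rho(\xi,\h)\cong\pi_\xi$, $\g(\xi)\subset\h$ and $H\xi=\xi+\h^\perp$.
\item[(K2)] For $b\in C^*(G)$, we have $\rho(\xi,\h)(b)=0$ if and only if $\pi_\eta(b)=0$ for all $\eta\in\xi+\h^\perp$. Indeed, the spectral measure class of $\rho(\xi,\h)$ is the image of the Lebesgue class of $\xi+\h^\perp$ \cite{CGG}.
\end{enumerate}

Consider a sequence $\rho_i=\rho(\eta_i,\h_i)$ in which the $\h_i$ have the same codimension $k$. After extraction, Malcev bases for $\h_i$ converge to a Malcev basis for a subalgebra $\h$. We always make this extraction, and we realize the representations on $L^2(\R^k)$ through the maps $\gamma_i$. The coordinate maps and their inverses converge locally uniformly. Hence subsets of $G/H_i$ lie in a fixed ball of $\R^k$ exactly when they lie in $CH_i$ for a fixed compact set $C\subset G$. Let $\one_R$ denote multiplication by the indicator function of the ball of radius $R$.

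\begin{lem}\label{lem:limit}
Let $b\in C^*(G)$ and $R>0$. If $\eta_i\to\eta$, then $\rho_i(b)\one_R\to\rho(\eta,\h)(b)\one_R$ in norm. If $\|\eta_i|_{\h_i}\|\to\infty$, then $\rho_i(b)\one_R\to0$ in norm.
\end{lem}

\begin{proof}
By density we may take $b\in C_c^\infty(G)$. The kernel of $\rho_i(b)$ is
\[
\int_{\h_i}b\bigl(\gamma_i(u)\exp(Y)\gamma_i(u')^{-1}\bigr)e^{\ii\eta_i(Y)}\,dY.
\]
For $|u'|\leq R$, the amplitudes have support in a fixed bounded set and converge with all their derivatives. This gives the first assertion. Integration by parts in $Y$ gives the second.
\end{proof}

The next lemma is the usual localization by a quadratic partition of unity. What matters here is that it is uniform in $\h$.

\begin{lem}\label{lem:loc}
For $b\in C^*(G)$ and $\varepsilon>0$ there is a compact set $C\subset G$ with the following property. For every $\rho=\rho(\eta,\h)$ and every unit vector $v$, there are $g\in G$ and a unit vector $w$ supported in $\supp v\cap CgH$ such that $\|\rho(b)w\|\geq\|\rho(b)v\|-\varepsilon$.
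\end{lem}

\begin{proof}
We may take $b\in C_c(G)$. Put $f=b^**b$ and fix $\varepsilon'>0$. By amenability there is $\psi\in C_c(G)$ with $\psi\geq0$, $\int\psi=1$ and $\|\psi(g^{-1}\cdot)-\psi\|_1\leq\varepsilon'$ for $g\in\supp f$. Put $C=\supp\psi$ and
\[
\theta_y(x)=\Bigl(\int_H\psi(xhy^{-1})\,dh\Bigr)^{1/2},\qquad x,y\in G/H.
\]
Then $\theta_y$ is supported in $CyH$, and $\int\theta_y(x)^2\,dy=1$. For $g\in\supp f$,
\[
\int|\theta_y(g^{-1}x)-\theta_y(x)|^2\,dy\leq\int|\theta_y(g^{-1}x)^2-\theta_y(x)^2|\,dy\leq\varepsilon',
\]
so $\int\theta_y(g^{-1}x)\theta_y(x)\,dy\in[1-\varepsilon',1]$. Therefore
\[
\int\|\theta_yv\|^2\,dy=1,\qquad\int\|\rho(b)\theta_yv\|^2\,dy\geq\|\rho(b)v\|^2-\varepsilon'\|f\|_1.
\]
If $\varepsilon'\|f\|_1<\varepsilon^2$, we can take $w=\theta_yv/\|\theta_yv\|$ for a suitable $y$.
\end{proof}

\subsection{A geometric criterion}
For a locally closed invariant set $\Lambda\subset T\times\g^*$, let $A_\Lambda$ be the subquotient of $C_0(T)\otimes C^*(G)$ with spectrum $\Lambda/G$. The following criterion is an analogue of those of Green \cite{Green} and Echterhoff \cite{Ech} for transformation groups. The link between multiple convergence of coadjoint orbits and the failure of Fell's condition comes from \cite{Lud,AKLSS}, where it is studied with trace formulas. We argue with limits of induced representations, in the spirit of \cite{HN}.

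\begin{thm}\label{thm:crit}
The algebra $A_\Lambda$ has continuous trace if and only if $\Lambda$ is proper.
\end{thm}

\begin{proof}
Choose an open invariant set $U$ in which $\Lambda$ is closed, and let $J\subset C_0(T,C^*(G))$ be its ideal. We extract subsequences freely.

\emph{Suppose that $\Lambda$ is proper.} The spectrum is Hausdorff, so we must check Fell's condition at a point $(t,\xi)$. By continuity of norms and functional calculus, there is $a\in J$ whose values on $\Lambda$ near $(t,\xi)$ are projections, of rank one at $(t,\xi)$. Put $b=a(t)$. Let $(t_i,\xi_i)\to(t,\xi)$ in $\Lambda$, and choose polarizations $\p_i\to\p$. By (i), $\p$ is a polarization at $\xi$. Put $\pi_i=\rho(\xi_i,\p_i)$ and $\pi=\rho(\xi,\p)$. It suffices to prove that $\pi_i(b)\to\pi(b)$ in norm, for then the projections $\pi_i(a(t_i))$ eventually have rank one. By Lemma~\ref{lem:limit} and the compactness of $\pi(b)$, this reduces to
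\[
\lim_{R\to\infty}\limsup_i\|\pi_i(b)(1-\one_R)\|=0.
\]

Suppose this fails. Lemma~\ref{lem:loc} gives $\varepsilon>0$, a compact set $C$, and unit vectors $w_i$ with $\|\pi_i(b)w_i\|\geq\varepsilon$, supported in $Cg_iP_i$ and outside balls of radius tending to infinity. So the cosets $g_iP_i$ leave every compact subset of $G$. Put $\q_i=\Ad_{g_i}\p_i$ and assume $\q_i\to\q$. For some fixed $R$,
\[
\|\rho(g_i\xi_i,\q_i)(b)\one_R\|\geq\varepsilon .
\]
By Lemma~\ref{lem:limit}, the restrictions of $g_i\xi_i$ to $\q_i$ are bounded. The affine spaces $g_i\xi_i+\q_i^\perp=g_iP_i\xi_i$ therefore converge to some $\eta+\q^\perp$, and $\rho(\eta,\q)(b)\neq0$. By (K2) we may choose $\eta$ so that $\pi_\eta(b)\neq0$. This forces $(t,\eta)\in U$.

Take $\eta_i\in g_iP_i\xi_i$ with $\eta_i\to\eta$. Since $\Lambda$ is closed in $U$, the sequence $(t_i,\eta_i)$ converges in $\Lambda$. By (ii), $\eta_i=c_i\xi_i$ with $c_i$ bounded. The stabilizer of $\xi_i$ lies in $P_i$, so $c_i\in g_iP_i$. This is a contradiction.

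\emph{Suppose that $A_\Lambda$ has continuous trace.} Let $(t_i,\xi_i)\to(t,\xi)$ in $\Lambda$. Choose $a\in J$ whose values on $\Lambda$ near $(t,\xi)$ are rank-one projections, and put $b=a(t)$. We may assume that $k(\xi_i)=k$ is constant, and choose polarizations $\p_i\to\p$. Put $\rho=\rho(\xi,\p)$. By Lemma~\ref{lem:limit}, the rank-one projections $e_i=\rho(\xi_i,\p_i)(a(t_i))$ converge strongly to $\rho(b)$, which is nonzero by (K2). Hence $\rho(b)$ is a rank-one projection.

It follows that only one irreducible representation of $\rho(C^*(G))$ is nonzero on $\rho(b)$. For $\eta\in\xi+\p^\perp$ near $\xi$, the representation $\pi_\eta$ factors through $\rho$ by (K2), and $\pi_\eta(b)\neq0$. Thus $\eta\in G\xi$. As the orbit is algebraic, it contains all of $\xi+\p^\perp$. By (K2), $\ker\rho=\ker\pi_\xi$, so $\rho$ is a multiple of $\pi_\xi$. Since $\rho(b)$ has rank one, $\rho$ is irreducible. By (K1), $k=k(\xi)$. This proves (i).

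Now let $\eta_i=g_i\xi_i\to\eta$, with $(t,\eta)\in\Lambda$. The spectrum is Hausdorff, so $\eta\in G\xi$. The limit $\q$ of $\Ad_{g_i}\p_i$ is a polarization at $\eta$, and $\rho(\eta,\q)(b)$ is a rank-one projection. Apply Lemma~\ref{lem:limit} at $\xi$ and at $\eta$. We obtain a compact set $C$ and unit vectors $v_i,w_i$, supported in $CP_i$ and $Cg_iP_i$ respectively, with $\|e_iv_i\|^2>1/2$ and $\|e_iw_i\|^2>1/2$. These vectors cannot be orthogonal. Hence $g_i\in c_iP_i$ with $c_i\in C^{-1}C$, and we may assume that $c_i$ converges.

The points $c_i^{-1}\eta_i\in\xi_i+\p_i^\perp$ then converge to a point of $\xi+\p^\perp$. In the Malcev bases, the maps $\p_i\to\xi_i+\p_i^\perp$, $Y\mapsto\exp(Y)\xi_i$, converge to a surjective submersion by (K1). So $c_i^{-1}\eta_i=\exp(Y_i)\xi_i$ with $Y_i$ bounded. This proves (ii).
\end{proof}

\begin{lem}\label{lem:local}
Let $\Lambda$ be proper, $(t,\xi)\in\Lambda$, and let $E$ be a complement of $\g(\xi)$. There is $c>0$ such that, for every small ball $B\subset E$ centered at $0$, some neighborhood $W$ of $(t,\xi)$ in $\Lambda$ has the following property. For $(t',\xi')\in W$,
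\[
|\exp(v)\xi'-\exp(v')\xi'|\geq c|v-v'|\qquad(v,v'\in B),
\]
and $\exp(B)\xi'$ contains every $\eta\in G\xi'$ with $(t',\eta)\in W$.
\end{lem}

\begin{proof}
The inequality holds because $v\mapsto\exp(v)\xi$ is an immersion at $0$. If the last assertion fails, there are sequences $(t_i,\xi_i)$ and $(t_i,g_i\xi_i)$ tending to $(t,\xi)$ with $g_i\xi_i\notin\exp(B)\xi_i$. By (ii) we may assume that $g_i\to\exp Y$, and then $Y\in\g(\xi)$. By (i), $\g(\xi_i)\to\g(\xi)$. Choose $Y_i\in\g(\xi_i)$ tending to $Y$, and replace $g_i$ by $g_i\exp(-Y_i)$, so that $g_i\to1$. The implicit function theorem gives $g_i\in\exp(v_i)\exp\g(\xi_i)$ with $v_i\to0$ in $E$, a contradiction.
\end{proof}

\subsection{Deformation to step two}
We treat the two cases of Theorem~\ref{thm:B} together. For a single group, let $M$ be a point, let $\gr_x=\g$, and let the $Y_\alpha$ be a basis of $\g$. The local models of Section~\ref{sec:models} then make sense, with $\g^*$ and $C^*(G)$ in place of $\T^*\F$ and $C^*(\T\F)$. In both cases let $\Lambda$ be a proper set, $p\colon\Lambda\to X$ the map to its orbit space, and $A_\Lambda$ the subquotient with spectrum $X$.

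\begin{lem}\label{lem:section}
The space $X$ is locally finite dimensional, and $p$ has a continuous section.
\end{lem}

\begin{proof}
Work near a point $(x,\xi)$ in a local model. Let $S\subset\f^*$ be an affine subspace through $\xi$ complementary to the tangent space of the orbit. For $B$ small and $\xi'$ near $\xi$, the set $\exp(B)\xi'$ meets $S$ exactly once, at a point that tends to $\xi$ with $\xi'$. By Lemma~\ref{lem:local}, $p$ maps a small compact neighborhood of $(x,\xi)$ in $\Lambda\cap(V\times S)$ injectively onto a neighborhood of $p(x,\xi)$. This proves the first assertion.

For the second, we use the following case of Michael's theorem \cite[Theorem 1.2]{Mic}. Consider a lower semicontinuous map from a finite-dimensional compact metric space to the nonempty closed subsets of a complete metric space. If its values are contractible and equi-locally contractible, then every continuous selection over a closed subset extends to the whole space.

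Here $\Lambda$ is completely metrizable, $p^{-1}$ is lower semicontinuous because $p$ is open, and the orbits are closed and contractible. Equi-local contractibility means that each neighborhood $W_0$ of a point contains a neighborhood $W$ such that, for every orbit $O$, the set $O\cap W$ contracts inside $O\cap W_0$. This follows from Lemma~\ref{lem:local}, since $\exp(B)\xi'$ is an embedded ball. We conclude by extending a section successively over an exhaustion of $X$ by compact sets, each contained in the interior of the next.
\end{proof}

We now magnify each orbit around a chosen point until it becomes flat. This is the semiclassical rescaling familiar from the construction of coherent states. Properness ensures that no other part of a nearby orbit appears in the limit.

\begin{thm}\label{thm:DD}
If $\Lambda$ is proper, then $\DD(A_\Lambda)=0$. If moreover $k\geq1$ on $\Lambda$, then $A_\Lambda\cong C_0(X,\K(\ell^2))$.
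\end{thm}

\begin{proof}
\emph{Step 1: the deformation.} Fix a local model and put $\Lambda_V=\Lambda|_V$. Let $\f^j$ be the span of the brackets of \emph{length} $j$ in the $e_\alpha$. For $s>0$, let $D_s$ be the automorphism of $\f$, and of $F$, that multiplies $\f^j$ by $s^j$. For $\eta\in\f^*$, write $\eta^1\in\R^I$ for its restriction to $\f^1$. Recall that $\beta_x(\f^1)=\gr_x$.

For $(x,\xi)\in\Lambda_V$ and $s\in[0,1]$, define $\zeta(\xi,s)\in\f^*$ by
\[
\zeta(\xi,s)|_{\f^1}=0,\qquad\zeta(\xi,s)|_{\f^j}=s^{j-2}\,\xi\circ\beta_x|_{\f^j}\quad(j\geq2),
\]
where $s^0=1$. It is continuous in $(x,\xi,s)$. Let $\chi_\xi\in\f^*$ be equal to $\xi\circ\beta_x$ on $\f^1$ and to $0$ on $[\f,\f]$. For $s>0$, the affine injection
\[
\Theta\colon\gr_x^*\to\f^*,\qquad\Theta(\xi')=s^{-2}\,\xi'\circ\beta_x\circ D_s-s^{-1}\chi_\xi,
\]
satisfies
\begin{equation}\label{eq:Theta}
\Theta(\xi)=\zeta(\xi,s),\qquad\Theta(\xi')^1=s^{-1}(\xi'-\xi),\qquad h\,\Theta(\xi')=\Theta\bigl((D_sh)\xi'\bigr)\quad(h\in F),
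\end{equation}
where $F$ acts on $\gr_x^*$ through $\beta_x$. For $s=0$, the orbit of $\zeta=\zeta(\xi,0)$ consists of the points
\begin{equation}\label{eq:flat}
\exp(v)\zeta=\zeta-\zeta([v,\cdot]),\qquad v\in\f^1,
\end{equation}
and the form $\zeta([\cdot,\cdot])$ on $\f^1$ is the pullback of $\xi([\cdot,\cdot])$. Therefore $k(\zeta(\xi,s))=k(\xi)$ for every $s\in[0,1]$.

\emph{Step 2: properness.} Put $T=\Lambda_V\times[0,1]$ and
\[
\widetilde\Lambda=\{(x,\xi,s,\eta)\in T\times\f^*:\eta\in F\zeta(\xi,s)\}.
\]
Choose an open set $U\subset V\times\R^I$ in which $\Lambda_V$ is closed. By \eqref{eq:Theta}, $\widetilde\Lambda$ lies in the open set $\widetilde U$ defined by $(x,\xi+s\eta^1)\in U$. Suppose that points $(x_i,\xi_i,s_i,\eta_i)$ of $\widetilde\Lambda$ converge to $(x,\xi,s,\eta)\in\widetilde U$. We claim that, along a subsequence, $\eta_i=h_i\zeta(\xi_i,s_i)$ with $h_i$ bounded.

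If all $s_i$ vanish, this follows from \eqref{eq:flat}, because the forms converge and have constant rank. So assume that all $s_i$ are positive. By \eqref{eq:Theta}, $\xi_i'=\xi_i+s_i\eta_i^1$ belongs to the orbit of $\xi_i$. The sequence $(x_i,\xi_i')$ converges in $U$, hence in $\Lambda_V$.

If $s>0$, properness gives $\xi_i'=g_i\xi_i$ with $g_i$ bounded, and we take $h_i=D_{s_i}^{-1}g_i$. If $s=0$, then $\xi_i'\to\xi$, and $(\xi_i'-\xi_i)\circ\beta_{x_i}=O(s_i)$ by \eqref{eq:L}. The stabilizer of $\xi\circ\beta_x$ contains $\ker\beta_x$, so it has a complement $E\subset\f^1$. Lemma~\ref{lem:local} gives $\xi_i'=\exp(v_i)\xi_i$ with $v_i\in E$ and $v_i=O(s_i)$. We take $h_i=\exp(v_i/s_i)$. The claim is proved.

The claim shows that $\widetilde\Lambda$ is closed in $\widetilde U$ and satisfies (ii). It satisfies (i) by Step 1. By Theorem~\ref{thm:crit}, $B_V=A_{\widetilde\Lambda}$ has continuous trace. Its spectrum $\widetilde\Lambda/F$ is homeomorphic to $T$, since $\zeta$ provides a continuous inverse to the projection.

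The surjection that kills additional generators respects $\zeta$ and $\chi_\xi$. So $B_V$ is canonically independent of $I$, and it is an ideal of $B_{V'}$ when $V\subset V'$. The inductive limit over an exhaustion of $M$ is a continuous-trace algebra $B$ with spectrum $\Lambda\times[0,1]$. Let $B_0$ and $B_1$ be its restrictions to the two ends.

\emph{Step 3: the end $s=1$.} We have $\zeta(\xi,1)=\xi\circ\beta_x-\chi_\xi$. Multiplying functions on $F$ by the characters $e^{\ii\chi_\xi}$ defines an automorphism of $C_0(\Lambda_V)\otimes C^*(F)$. It identifies $B_1|_V$ with the subquotient associated with the graph $\{(x,\xi,\pi_{\xi\circ\beta_x})\}$, which is the pullback $p^*A_\Lambda|_V$. These identifications are compatible with enlarging $V$ and $I$. Hence $B_1\cong p^*A_\Lambda$ over $\Lambda$.

\emph{Step 4: the end $s=0$.} The set $\widetilde U$ contains $\{s=0\}$, so $\widetilde\Lambda\cap\{s=0\}$ is closed. Hence $B_0|_V$ is a quotient of $C_0(\Lambda_V)\otimes C^*(F)$, and each element of $C^*(F)$ defines a continuous section of it. Take the heat kernel at time one of $\Delta=\sum_\alpha e_\alpha^2$, which lies in $L^1(F)$ \cite{Fol}. Its value at $\pi=\pi_{\zeta(\xi,0)}$ is $\exp(d\pi(\Delta))$. Additional generators act by zero, so we get a global continuous section.

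An orthogonal change of basis in $\f^1$ preserves $\Delta$ and puts the form $\zeta(\xi,0)([\cdot,\cdot])$ in normal form. Thus $-d\pi(\Delta)$ is unitarily equivalent to a harmonic oscillator
\[
\sum_{l=1}^{k(\xi)}\mu_l\bigl(-\partial_{u_l}^2+u_l^2\bigr)\quad\text{on }L^2(\R^{k(\xi)}),\qquad\mu_l>0.
\]
The largest eigenvalue of our section is therefore simple at every point. The corresponding eigenprojections form a continuous field. Indeed, a continuous function that isolates this eigenvalue at one point gives a continuous field of spectral projections nearby. These contain the top eigenspace, and they have rank one by Fell's condition. Hence $\DD(B_0)=0$.

Homotopy invariance of \v Cech cohomology now gives
\[
p^*\DD(A_\Lambda)=\DD(B_1)=\DD(B_0)=0.
\]
Pulling back by the section of Lemma~\ref{lem:section} yields $\DD(A_\Lambda)=0$. The last assertion follows because $X$ is locally finite dimensional.
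\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The $C^*$-algebra of a connected nilpotent Lie group is a quotient of that of its universal cover, so we may assume that the group is simply connected. A continuous-trace subquotient has the form $A_\Lambda$. Theorem~\ref{thm:crit}, applied in the local models, shows that $\Lambda$ is proper. Theorem~\ref{thm:DD} concludes.
\end{proof}

In particular, we can answer the question of \cite{Cren} about the coarse stratification.

\begin{cor}
The subquotient of $C^*(G)$ over each Puk\'anszky stratum is a trivial field.
\end{cor}

\begin{proof}
Such a stratum is locally closed, and a fixed coordinate projection $\mathrm{pr}\colon\g^*\to\R^{2k}$ restricts to a diffeomorphism on each of its orbits \cite[Section 3.1]{CG}. Let $\xi_i$ and $\eta_i\in G\xi_i$ converge in the stratum. The maps $g\mapsto\mathrm{pr}(g\xi_i)$ converge to a surjective submersion. Hence $\mathrm{pr}(g_i\xi_i)=\mathrm{pr}(\eta_i)$ with $g_i$ bounded, and so $g_i\xi_i=\eta_i$. The stratum is therefore proper. Theorem~\ref{thm:DD} applies if $k\geq1$, and the subquotient is commutative if $k=0$.
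\end{proof}

\section{Decomposition series for symbols and pseudodifferential operators}\label{sec:pdo}

We need three properties of the calculus.
\begin{enumerate}
\item[(S1)] There is an exact sequence $0\to\K(L^2(M))\to\Psi_\F(M)\to\Sigma_\F(M)\to0$ \cite{AMY}.
\item[(S2)] The algebra $\Sigma_\F(M)$ consists of dilation-invariant multipliers of the ideal of $C^*(\T\F)$ with spectrum $\HN_0(\F)$. Evaluation identifies its spectrum with $\HN_0(\F)/\R_+^*$ \cite[Theorem 1.2 and Section 7]{Cren}.
\item[(S3)] Over $V$, let $\g$ be the quotient of $\f$ by the weights greater than $N$. The Schwartz functions on $G$ with all moments zero form an ideal $\mathscr S_0$ of the Schwartz algebra, dense in the kernel of the trivial representation. For $b$ in the algebraic tensor product $C_c^\infty(V)\otimes\mathscr S_0$, the average $\mathcal E(b)=\int_0^\infty\delta_\lambda(b)\,d\lambda/\lambda$ converges strictly to a symbol of order $0$ \cite{CGGP}, \cite[Sections 5 and 6]{Ewe}. It thus defines an element of $\Sigma_\F(M)$.
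\end{enumerate}

For $f\in\mathscr S_0$, the Cauchy--Schwarz inequality gives $\|\mathcal E(f^*af)\|\leq\|a\|\,\|\mathcal E(f^*f)\|$. So $\mathcal E(f^*af)\in\Sigma_\F(M)$ is defined for every $a\in C_0(V)\otimes C^*(G)$. In each representation it is still given by the weakly convergent integral.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The assertion about $J_j/J_{j-1}$ follows from Theorems~\ref{thm:strat} and~\ref{thm:DD} for $j<r$. For $j=r$ the subquotient is commutative.

Put $\Omega=\Omega_j\setminus M$. A free proper action of $\R_+^*$ on a second countable locally compact Hausdorff space is a trivial principal bundle. Hence $\Omega\cong S\times\R_+^*$ for a closed subset $S\cong\Omega/\R_+^*$. The subquotient of $C^*(\T\F)$ over $S$ is $A_S\cong C_0(S,\K_j)$. By (S2), evaluation on $S$ gives an injective homomorphism
\[
\iota\colon\Sigma_j/\Sigma_{j-1}\to\mathcal M(A_S)
\]
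into the multiplier algebra. We show that its image is $A_S$.

Let $\pi\in S$ lie over $V$. Choose a positive $a\in C_0(V)\otimes C^*(G)$ with $\pi(a)\neq0$, which vanishes on $\HN(\F)\setminus U_j$ and has compact support on $\Omega$. Choose $f\in\mathscr S_0$ such that $b=f^*af$ satisfies $\pi(b)\neq0$. Then $\mathcal E(b)\in\Sigma_j$, and $\pi(\mathcal E(b))\neq0$ by positivity. The map $\lambda\mapsto\delta_\lambda(b)|_S\in A_S$ is norm continuous and compactly supported, so $\iota(\mathcal E(b))\in A_S$.

Thus no irreducible representation of $\Sigma_j/\Sigma_{j-1}$ vanishes on the ideal $\iota^{-1}(A_S)$, and the image of $\iota$ lies in $A_S$. By (S2), the irreducible representations of $A_S$ remain irreducible and pairwise inequivalent on this image. The Stone--Weierstrass theorem for liminal algebras \cite[Section 11.1]{Dix} shows that the image is all of $A_S$.

The assertion about $\Psi_\F(M)$ follows from (S1) and the bound on $r$.
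\end{proof}

\begin{thebibliography}{99}

\bibitem{AMY} I. Androulidakis, O. Mohsen, R. Yuncken, \emph{A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer--Nourrigat conjecture}, arXiv:2201.12060.

\bibitem{AKLSS} R.J. Archbold, E. Kaniuth, J. Ludwig, G. Schlichting, D.W.B. Somerset, \emph{Strength of convergence in duals of $C^*$-algebras and nilpotent Lie groups}, Adv. Math. 158 (2001).

\bibitem{ALS} R.J. Archbold, J. Ludwig, G. Schlichting, \emph{Limit sets and strengths of convergence for sequences in the duals of thread-like Lie groups}, Math. Z. 255 (2007).

\bibitem{BB17} I. Belti\c t\u a, D. Belti\c t\u a, \emph{Topological aspects of group $C^*$-algebras}, Banach Center Publ. 113 (2017), arXiv:1707.05725.

\bibitem{BB25} I. Belti\c t\u a, D. Belti\c t\u a, \emph{On the $C^*$-algebras of linear dynamical systems}, arXiv:2511.20638.

\bibitem{BBL} I. Belti\c t\u a, D. Belti\c t\u a, J. Ludwig, \emph{Fourier transforms of $C^*$-algebras of nilpotent Lie groups}, Int. Math. Res. Not. (2017), arXiv:1411.3254.

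\bibitem{Brown} I.D. Brown, \emph{Dual topology of a nilpotent Lie group}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).

\bibitem{CGGP} M. Christ, D. Geller, P. G\l owacki, L. Polin, \emph{Pseudodifferential operators on groups with dilations}, Duke Math. J. 68 (1992).

\bibitem{CG} L. Corwin, F.P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications. Part I}, Cambridge University Press, 1990.

\bibitem{CGG} L. Corwin, F.P. Greenleaf, G. Gr\'elaud, \emph{Direct integral decompositions and multiplicities for induced representations of nilpotent Lie groups}, Trans. Amer. Math. Soc. 304 (1987).

\bibitem{Cren} C. Cren, \emph{Stratification of the Helffer--Nourrigat cone}, SIGMA (2026), 091, arXiv:2512.11434.

\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{Ech} S. Echterhoff, \emph{Crossed products with continuous trace}, Mem. Amer. Math. Soc. 123 (1996).

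\bibitem{Ewe} E. Ewert, \emph{Pseudo-differential extension for graded nilpotent Lie groups}, arXiv:2002.01875.

\bibitem{Fol} G.B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975).

\bibitem{GK} M. Goffeng, A. Kuzmin, \emph{Index theory of hypoelliptic operators on Carnot manifolds}, arXiv:2203.04717.

\bibitem{Green} P. Green, \emph{$C^*$-algebras of transformation groups with smooth orbit space}, Pacific J. Math. 72 (1977).

\bibitem{HN} B. Helffer, J. Nourrigat, \emph{Hypoellipticit\'e maximale pour des op\'erateurs polyn\^omes de champs de vecteurs}, Birkh\"auser, 1985.

\bibitem{Hor} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967).

\bibitem{Kir} A.A. Kirillov, \emph{Unitary representations of nilpotent Lie groups}, Russian Math. Surveys 17 (1962).

\bibitem{LR} R.L. Lipsman, J. Rosenberg, \emph{The behavior of Fourier transforms for nilpotent Lie groups}, Trans. Amer. Math. Soc. 348 (1996).

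\bibitem{Lud} J. Ludwig, \emph{On the behaviour of sequences in the dual of a nilpotent Lie group}, Math. Ann. 287 (1990).

\bibitem{Mic} E. Michael, \emph{Continuous selections. II}, Ann. of Math. 64 (1956).

\bibitem{Moh} O. Mohsen, \emph{Blow-up groupoid of singular foliations}, arXiv:2105.05201.

\bibitem{Ped} N.V. Pedersen, \emph{Geometric quantization and the universal enveloping algebra of a nilpotent Lie group}, Trans. Amer. Math. Soc. 315 (1989).

\bibitem{Puk} L. Puk\'anszky, \emph{Le\c cons sur les repr\'esentations des groupes}, Dunod, 1967.

\bibitem{RR} I. Raeburn, J. Rosenberg, \emph{Crossed products of continuous-trace $C^*$-algebras by smooth actions}, Trans. Amer. Math. Soc. 305 (1988).

\bibitem{RW} I. Raeburn, D.P. Williams, \emph{Morita equivalence and continuous-trace $C^*$-algebras}, Amer. Math. Soc., 1998.

\end{thebibliography}

\end{document}
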